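\documentclass{amsart}
\usepackage{pxfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\begin{document}
\title{\Large Realized Cumulants via Roots of Unity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
{\normalsize
Fukasawa and Matsushita (2021) showed that the complete Bell polynomials
yield realized cumulants of every order with the aggregation property.
We prove their theorem, under the same moment assumption, by applying the
tower property to a single random variable. It is a power of a sum of
resampled copies weighted by roots of unity, as in a formula of Good (1975).
No approximation, series inversion or H\"older estimate is needed.
As an application we obtain explicit moment bounds.
}
\end{abstract}

\maketitle

\section{Introduction}
If $M=\{M_t\}_{t\in[0,T]}$ is a square-integrable martingale and $V_t$ is
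the conditional variance of $M_T$ given $\mathcal{F}_t$, then
\begin{equation*}
 E[(M_u-M_t)^2|\mathcal{F}_t] = -E[V_u-V_t|\mathcal{F}_t],
 \qquad t\le u.
\end{equation*}
The increments of $V$ telescope, so the expected sum of the squared
increments of $M$ is the same for all partitions. Neuberger~\cite{N} called
such an invariance the aggregation property and found an analogue of order
three. Bae and Lee~\cite{BL} found one of order four. Fukasawa and
Matsushita~\cite{FM} then settled all orders. Their main theorem states that
the conditional cumulant processes $X^{(k)}$ of $X\in L^{n+1}$ satisfy
\begin{equation}\label{intromain}
 E[g_n(\mathbb{X}^{(n)}_u-\mathbb{X}^{(n)}_t)|\mathcal{F}_t]
 = -E[X^{(n+1)}_u-X^{(n+1)}_t|\mathcal{F}_t],
\end{equation}
where $\mathbb{X}^{(n)}=(X^{(1)},\dots,X^{(n)})$ and $g_n$ is the complete
Bell polynomial $B_{n+1}$ with its last argument set to zero.

The earlier proofs known to us extract a coefficient from the identity
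\begin{equation}\label{ratio}
 E\left[\frac{E[e^{zX}|\mathcal{F}_u]}{E[e^{zX}|\mathcal{F}_t]}
 \,\bigg|\,\mathcal{F}_t\right]=1.
\end{equation}
Fukasawa and Matsushita~\cite{FM} expand the reciprocal of the denominator
for bounded $X$, and reach the general case through the continuity of
conditional cumulants between Lebesgue spaces. Friz et al.~\cite{FHT1,FHT2}
work with formal tensor series, in the much wider setting of signature
cumulants. Their discrete-time argument \cite[Sections~3.1 and~5]{FHT2} is
the shortest we know. For a scalar $X$ it amounts to reading (\ref{ratio})
in an algebra of formal series, to be truncated if $X$ has only finitely
many moments. In either reading, a random series is inverted and its
coefficients are moved through a conditional expectation. For
$X\in L^{n+1}$ this algebra must be backed by a separate proof of
integrability, which in \cite{FM} is an induction on the order based on the
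H\"older inequality.

The purpose of this note is to derive the identity and the integrability
together from one formula. Draw $Y_1,\dots,Y_n$ independently from the
conditional law of $X$ given $\mathcal{F}_t$, and put
\begin{equation*}
 S = X+\zeta Y_1+\dots+\zeta^nY_n, \qquad \zeta=e^{2\pi\sqrt{-1}/(n+1)}.
\end{equation*}
Cumulants add over independent summands, and
$\zeta^k+\zeta^{2k}+\dots+\zeta^{nk}=-1$ for $1\le k\le n$. So the increments
$X^{(k)}_u-X^{(k)}_t$, $k\le n$, are themselves conditional cumulants, namely
those of $S$ given $\mathcal{F}_u$. The moment of order $n+1$ is then
\begin{equation*}
 E[S^{n+1}|\mathcal{F}_u]
 = g_n(\mathbb{X}^{(n)}_u-\mathbb{X}^{(n)}_t)+X^{(n+1)}_u+nX^{(n+1)}_t,
\end{equation*}
and (\ref{intromain}) is the tower property for $S^{n+1}$. Nothing has to be
inverted or approximated, and the integrability is read off from
$S\in L^{n+1}$. In exchange we use one textbook fact, that a real random
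variable has a conditional law.

The device of weighting copies by roots of unity is borrowed. At $u=t$ the
last display is a conditional form of the formula of Good~\cite{G} for a
cumulant, which is also known in statistical mechanics (see~\cite{S}). What
we add is the observation that $g_n$ appears when one summand is conditioned
on more information than the others.

Section~2 recalls the additivity of cumulants and Section~3 constructs the
copies. The theorem is proved in Section~4. Section~5, on which the proof
does not depend, records moment bounds.

\section{The Bell polynomials and the additivity of cumulants}
The material of this section is classical. We prove what we use.

\begin{definition}[The complete Bell polynomials]
Set $B_0=1$ and, for $1\le k\le m$ and $x_1,\dots,x_m\in\mathbb{C}$,
\begin{equation}\label{bell}
 B_k(x_1,\dots,x_k)=\frac{\mathrm{d}^k}{\mathrm{d}z^k}
 \exp\left(\sum_{i=1}^m x_i\frac{z^i}{i!}\right)\bigg|_{z=0}.
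\end{equation}
\end{definition}

Since $\exp(x_iz^i/i!)=1+x_iz^i/i!+O(z^{i+1})$, the terms with $i>k$ do not
affect (\ref{bell}), and
\begin{equation}\label{dec}
 B_k(x_1,\dots,x_k)=B_k(x_1,\dots,x_{k-1},0)+x_k.
\end{equation}

\begin{definition}[The cumulants]
The cumulants $\kappa_1(Y),\dots,\kappa_m(Y)$ of a real random variable
$Y\in L^m$, or of its law, are given by
\begin{equation}\label{mom}
 B_k(\kappa_1(Y),\dots,\kappa_k(Y))=E[Y^k], \qquad 1\le k\le m.
\end{equation}
\end{definition}

By (\ref{dec}), these equations determine the cumulants one after another.

\begin{proposition}[Additivity]\label{add}
Let $Y_0,\dots,Y_n\in L^m$ be independent real random variables and
$c_0,\dots,c_n\in\mathbb{C}$. Then,
\begin{equation*}
 E[(c_0Y_0+\dots+c_nY_n)^m]=B_m(x_1,\dots,x_m),
 \quad\text{where}\quad x_k=\sum_{j=0}^n c_j^k\,\kappa_k(Y_j).
\end{equation*}
\end{proposition}
\begin{proof}
Let $f_j(z)=\exp(\sum_{k=1}^m\kappa_k(Y_j)(c_jz)^k/k!)$. By (\ref{bell}) and
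(\ref{mom}), $f_j^{(k)}(0)=E[(c_jY_j)^k]$ for $0\le k\le m$. Expanding the
power and using the independence and then the Leibniz rule, we get
\begin{equation*}
 E[(c_0Y_0+\dots+c_nY_n)^m]
 =\sum_{k_0+\dots+k_n=m}m!\prod_{j=0}^n\frac{f_j^{(k_j)}(0)}{k_j!}
 =(f_0\cdots f_n)^{(m)}(0).
\end{equation*}
This is $B_m(x_1,\dots,x_m)$ because
$f_0(z)\cdots f_n(z)=\exp(\sum_{k=1}^m x_kz^k/k!)$.
\end{proof}

\section{The conditional cumulants and resampling}
From now on, $X\in L^p$ with $p\ge2$ is a real random variable on an
arbitrary filtered probability space
$(\Omega,\mathcal{F},P,\{\mathcal{F}_t\}_{t\in[0,T]})$. Equalities between
random variables hold almost surely. As in \cite{FM}, the conditional
cumulants are defined by $X^{(1)}_t=E[X|\mathcal{F}_t]$ and
\begin{equation*}
 X^{(k)}_t=E[X^k|\mathcal{F}_t]-B_k(X^{(1)}_t,\dots,X^{(k-1)}_t,0),
 \qquad 2\le k\le p.
\end{equation*}

A regular conditional probability on all of $\mathcal{F}$ need not exist,
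but the conditional law of a real random variable always does
\cite[Theorem~6.3]{K}. That is, there is a probability kernel $Q_t$ from
$(\Omega,\mathcal{F}_t)$ to $\mathbb{R}$ such that
$E[h(X)|\mathcal{F}_t]=\int h\,\mathrm{d}Q_t$ for each Borel function $h$
with $h(X)\in L^1$. Taking $h(x)=x^k$ and comparing with (\ref{dec}) and
(\ref{mom}), we see that the $X^{(k)}_t$ are the cumulants of $Q_t$.

\begin{lemma}[Resampling]\label{copies}
Fix $t\in[0,T]$ and $n\in\mathbb{N}$. On an extension of the probability
space there are random variables $Y_1,\dots,Y_n$ such that, for each
$u\in[t,T]$, the conditional law of $(X,Y_1,\dots,Y_n)$ given $\mathcal{F}_u$
is $Q_u\otimes Q_t\otimes\dots\otimes Q_t$. In particular, each $Y_j$ has
the same law as $X$.
\end{lemma}
\begin{proof}
Equip $\Omega\times\mathbb{R}^n$ with the measure
$P(\mathrm{d}\omega)Q_t(\omega,\mathrm{d}y_1)\cdots Q_t(\omega,\mathrm{d}y_n)$
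and let $Y_j=y_j$. Random variables and $\sigma$-algebras on $\Omega$ are
lifted by the projection, which preserves conditional expectations. For
$A\in\mathcal{F}_u$ and Borel sets $C_0,\dots,C_n$, the event
$A\cap\{X\in C_0,Y_1\in C_1,\dots,Y_n\in C_n\}$ has probability
\begin{equation*}
 E\left[1_A1_{C_0}(X)\prod_{j=1}^nQ_t(C_j)\right]
 =E\left[1_AQ_u(C_0)\prod_{j=1}^nQ_t(C_j)\right],
\end{equation*}
since $Q_t$ is $\mathcal{F}_u$ measurable. Rectangles determine the
conditional law.
\end{proof}

\section{The aggregation property as a tower property}
We now prove the theorem. Write $\mathbb{X}^{(n)}=(X^{(1)},\dots,X^{(n)})$,
and $F_{t,u}=F_u-F_t$ for the increments of any process $F$.

\begin{theorem}[Fukasawa and Matsushita~\cite{FM}]\label{main}
Let $n\le p-1$ be a positive integer and
$g_n(x_1,\dots,x_n)=B_{n+1}(x_1,\dots,x_n,0)$. For $0\le t\le u\le T$, the
random variables $X^{(n+1)}_t$ and $g_n(\mathbb{X}^{(n)}_{t,u})$ are
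integrable and
\begin{equation}\label{rcum}
 E[g_n(\mathbb{X}^{(n)}_{t,u})|\mathcal{F}_t]
 =-E[X^{(n+1)}_{t,u}|\mathcal{F}_t].
\end{equation}
Consequently the aggregation property holds: for $0\le s\le t\le u\le T$,
\begin{equation}\label{agg}
 E[g_n(\mathbb{X}^{(n)}_{s,u})|\mathcal{F}_s]
 =E[g_n(\mathbb{X}^{(n)}_{s,t})|\mathcal{F}_s]
 +E[g_n(\mathbb{X}^{(n)}_{t,u})|\mathcal{F}_s].
\end{equation}
\end{theorem}
\begin{proof}
Fix $t$, take $Y_1,\dots,Y_n$ from Lemma~\ref{copies}, and put
\begin{equation*}
 S=X+\zeta Y_1+\dots+\zeta^nY_n\in L^p,
 \qquad \zeta=e^{2\pi\sqrt{-1}/(n+1)}.
\end{equation*}
The sum $\sum_{j=1}^n\zeta^{jk}$ equals $-1$ for $1\le k\le n$ and equals $n$
for $k=n+1$. Hence Proposition~\ref{add}, applied under the conditional law
$Q_u\otimes Q_t\otimes\dots\otimes Q_t$, and (\ref{dec}) give
\begin{equation}\label{key}
\begin{split}
 E[S^{n+1}|\mathcal{F}_u]
 &=B_{n+1}\bigl(X^{(1)}_{t,u},\dots,X^{(n)}_{t,u},\,
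   X^{(n+1)}_u+nX^{(n+1)}_t\bigr)\\
 &=g_n(\mathbb{X}^{(n)}_{t,u})+X^{(n+1)}_u+nX^{(n+1)}_t
\end{split}
\end{equation}
for $u\ge t$. As $g_n(0)=0$, the case $u=t$ reads
\begin{equation}\label{good}
 E[S^{n+1}|\mathcal{F}_t]=(n+1)X^{(n+1)}_t.
\end{equation}
Since $t$ was arbitrary, (\ref{good}) shows that $X^{(n+1)}$ is integrable at
every time. Then so is $g_n(\mathbb{X}^{(n)}_{t,u})$ by (\ref{key}).
Subtracting (\ref{good}) from (\ref{key}), we have
\begin{equation*}
 g_n(\mathbb{X}^{(n)}_{t,u})+X^{(n+1)}_{t,u}
 =E[S^{n+1}|\mathcal{F}_u]-E[S^{n+1}|\mathcal{F}_t],
\end{equation*}
and (\ref{rcum}) follows from the tower property. By (\ref{rcum}) and the
tower property again, both sides of (\ref{agg}) equal
$-E[X^{(n+1)}_{s,t}+X^{(n+1)}_{t,u}|\mathcal{F}_s]$.
\end{proof}

\begin{example}
For $n=1$ we have $S=X-Y_1$, and (\ref{key}) says that the mean square
distance between two independent variables is the squared distance between
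their means plus the two variances. This gives $g_1(x)=x^2$ and the realized
variance. The cube roots of unity give $g_2(x,y)=x^3+3xy$ and the realized
skewness of \cite{N}. The fourth roots give $g_3(x,y,z)=x^4+6x^2y+4xz+3y^2$
and the realized kurtosis of \cite{BL}.
\end{example}

If $X$ is $\mathcal{F}_T$ measurable, then $X^{(k)}_T=0$ for $k\ge2$, because
$B_k(x,0,\dots,0)=x^k$. Summing (\ref{rcum}) along a partition
$t=t_0<\dots<t_N=T$ and conditioning on $\mathcal{F}_t$, we recover the
unbiasedness of the realized cumulant:
\begin{equation*}
 E\left[\sum_{j=1}^N g_n(\mathbb{X}^{(n)}_{t_{j-1},t_j})
 \,\bigg|\,\mathcal{F}_t\right]=X^{(n+1)}_t.
\end{equation*}

\section{Application to moment bounds}
The fact that $X^{(k)}_t\in L^{p/k}$ is an input to the proof in \cite{FM}.
Here it is a by-product, and it comes with explicit constants.

\begin{proposition}
In the setting of Theorem~\ref{main}, with $q=p/(n+1)$,
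\begin{equation*}
 \|X^{(n+1)}_t\|_q\le(n+1)^n\|X\|_p^{n+1},
 \qquad
 \|g_n(\mathbb{X}^{(n)}_{t,u})\|_q\le2(n+1)^{n+1}\|X\|_p^{n+1}.
\end{equation*}
\end{proposition}
\begin{proof}
By the triangle inequality,
$\|S^{n+1}\|_q=\|S\|_p^{n+1}\le(n+1)^{n+1}\|X\|_p^{n+1}$. Conditional
expectation is a contraction of $L^q$, so (\ref{good}) gives the first bound.
The second follows from (\ref{key}) and the first bound at the times $t$
and $u$.
\end{proof}

\end{document}
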